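\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{algorithm}[thm]{Algorithm}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand\cont{\operatorname{cont}}
\newcommand\bars{\operatorname{bar}}
\newcommand\inv{\operatorname{inv}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\YY{\mathcal{Y}}
\newcommand\NN{\mathcal{N}}
\newcommand\ov[1]{\overline{#1}}
\newcommand\tab[1]{\begin{matrix}#1\end{matrix}}

\title[An involution for determinantal varieties]{A sign-reversing involution for the $K$-polynomials of determinantal varieties}
\author{Claude}
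\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buttitta and Stelzer recently asked for a combinatorial derivation of Lascoux's formula for the $K$-polynomial of the variety of matrices of rank at most $k$. They proposed to find a sign-reversing involution on pairs of Littlewood--Richardson tableaux, and left the case of general $k$ open. We construct such an involution for every $k$. More precisely, we show that the tableaux contributing to a vanishing coefficient split into Boolean cubes, and that every other coefficient comes from a single tableau. The same holds for a family of modules of covariants. As an application we obtain a positive rule for the Koszul cycles of determinantal rings, which extends Blasiak's rule for hook Kronecker coefficients. The proofs combine a jeu de taquin for barred tableaux with a reduction that removes one column at a time.
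\end{abstract}

\maketitle

\section{Introduction}

Recently Buttitta and Stelzer \cite{BS} began a combinatorial study of the identity
\begin{equation}\label{eq:Lascoux}
\prod_{i,j}(1-x_iy_j)\sum_{\ell(\lambda)\le k}s_\lambda(x)s_\lambda(y)
=\sum_{r\ge0}\sum_{a,b}(-1)^{|a|+|b|+r}s_{(b\,|\,a+k)}(x)\,s_{(a\,|\,b+k)}(y).
\end{equation}
Here $a$ and $b$ range over strictly decreasing sequences of $r$ nonnegative integers, $a+k$ is obtained by adding $k$ to every term of $a$, and $(a\,|\,b)$ is Frobenius notation for a partition. The sum on the left is the character of the coordinate ring of the variety of matrices of rank at most $k$, so the left side is the $K$-polynomial of this variety. The right side is read off from Lascoux's minimal free resolution \cite{Lascoux}; see also \cite[Chapter 6]{Weyman}. The cases $k=0$ and $k\to\infty$ are the dual Cauchy identity and the Cauchy identity.

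The coefficient of $s_\alpha(x)s_\beta(y)$ on the left side of \eqref{eq:Lascoux} is an alternating sum of products of Littlewood--Richardson coefficients:
\begin{equation}\label{eq:LRsum}
\sum_{\ell(\lambda)\le k}\sum_{\nu}(-1)^{|\nu|}c^\alpha_{\lambda\nu}\,c^\beta_{\lambda\nu'}.
\end{equation}
By \eqref{eq:Lascoux} this number is always $0$, $1$, or $-1$. Buttitta and Stelzer \cite[Problem~1.2]{BS} asked for a combinatorial proof of the identity for all $k$. They regard \eqref{eq:LRsum} as a signed count of pairs of Littlewood--Richardson tableaux and look for a sign-reversing involution. They found one in special cases, including $k=1$, where the pairs form a Boolean lattice. For $k>1$ they observed that the numbers of pairs with given $|\nu|$ need not be symmetric or unimodal and may have internal zeros, and they left the construction of an involution open.

In this paper we construct the involution for every $k$. It is a direct algorithm and does not use the involution principle. We begin with the objects on which it acts.

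We draw Young diagrams in English notation. The conjugate of a partition $\alpha$ is $\alpha'$, its number of parts is $\ell(\alpha)$, and $\alpha_i=0$ for $i>\ell(\alpha)$. The \emph{content} $\cont(w)$ of a word $w$ in the positive integers is the vector whose $i$th entry is the number of $i$'s in $w$. For a partition $\theta$, the word $w$ is \emph{$\theta$-lattice} if $\theta+\cont(w')$ is a partition for every prefix $w'$ of $w$.

Fix an integer $k\ge0$. We use the \emph{unbarred} letters $1,\dots,k$ and the \emph{barred} letters $\ov1,\ov2,\dots$. Both $i$ and $\ov i$ have \emph{value} $i$. A \emph{shuffle order} is a total order on these letters in which the unbarred letters, and also the barred letters, appear by increasing value. Two shuffle orders will be important:
\begin{align*}
\text{the \emph{separated order}}\quad& 1<2<\dots<k<\ov1<\ov2<\cdots,\\
\text{the \emph{natural order}}\quad& \ov1<1<\ov2<2<\dots<\ov k<k<\ov{k+1}<\ov{k+2}<\cdots.
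\end{align*}
For a shuffle order $\prec$, a \emph{$\prec$-tableau} of shape $\alpha$ is a filling of $\alpha$ that weakly increases along rows and columns, with no unbarred letter repeated in a column and no barred letter repeated in a row. For the two orders above we speak of \emph{separated} and \emph{natural} tableaux.

Let $\bars(T)$ be the number of barred entries of a tableau $T$. The word $u(T)$ lists the values of the unbarred entries, reading the rows from top to bottom and each row from right to left. The word $v(T)$ lists the values of the barred entries, reading the columns from left to right and each column from bottom to top.

\begin{defn}\label{def:Y}
Let $\alpha,\beta,\theta$ be partitions with $\ell(\theta)\le k$. We denote by $\YY_k(\alpha,\beta;\theta)$ the set of separated tableaux $T$ of shape $\alpha$ such that the concatenation $u(T)v(T)$ is $\theta$-lattice and $\theta+\cont(u(T)v(T))=\beta$. For such $T$ we put
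\[
\kappa(T)=\theta+\cont(u(T)),
\]
which is a partition with at most $k$ parts. We write $\YY_k(\alpha,\beta)$ for $\YY_k(\alpha,\beta;\emptyset)$.
\end{defn}

These tableaux are counted by the Littlewood--Richardson rule.

\begin{prop}\label{prop:gf}
For every partition $\theta$ with at most $k$ parts,
\[
\prod_{i,j}(1+tx_iy_j)\sum_{\ell(\kappa)\le k}s_{\kappa/\theta}(x)s_\kappa(y)
=\sum_{\alpha,\beta}s_\alpha(x)s_\beta(y)\sum_{T\in\YY_k(\alpha,\beta;\theta)}t^{\bars(T)}.
\]
\end{prop}

In particular, \eqref{eq:LRsum} is the sum of $(-1)^{\bars(T)}$ over $\YY_k(\alpha,\beta)$. Standard bijections turn the elements of this set into pairs of Littlewood--Richardson tableaux; see Remark~\ref{rem:pairs}. The following theorem therefore solves the problem of Buttitta and Stelzer.

\begin{thm}\label{thm:1}
Let $k\ge0$ and let $\alpha$ and $\beta$ be partitions.
\begin{enumerate}
\item If $\alpha=(b\,|\,a+k)$ and $\beta=(a\,|\,b+k)$ for sequences $a,b$ of length $r$ as in \eqref{eq:Lascoux}, then $\YY_k(\alpha,\beta)$ has exactly one element, and it has $|a|+|b|+r$ barred entries.
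\item Otherwise the map $\iota$ of Algorithm~\ref{alg:iota} is an involution of $\YY_k(\alpha,\beta)$ such that $\bars(\iota(T))=\bars(T)\pm1$ for every $T$.
\end{enumerate}
\end{thm}

Our proof is an induction in which the partition $\theta$ grows, so we prove a more general statement. It needs two more definitions.

We call the triple $(\alpha,\beta;\theta)$ \emph{exceptional} if there is an equality of multisets
\begin{equation}\label{eq:exc}
\{\theta_i-i:1\le i\le k\}\uplus\{\alpha'_j-j-k:j\ge1\}=\{\beta_i-i:i\ge1\}.
\end{equation}
In this case $\inv(\alpha;\theta)$ denotes the number of pairs $(i,j)$ with $1\le i\le k$, $j\ge1$, and $\theta_i-i<\alpha'_j-j-k$.

A \emph{cube} in $\YY_k(\alpha,\beta;\theta)$ is a family of tableaux $(T_S)_{S\subseteq F}$, indexed by the subsets of a set $F\subseteq\{1,\dots,k\}$, such that
\[
\kappa(T_S)=\kappa(T_\emptyset)+\sum_{i\in S}e_i,
\]
where $e_i$ is the $i$th unit vector. Its \emph{dimension} is $|F|$. Note that $\bars(T_S)=\bars(T_\emptyset)-|S|$.

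Our main result is the following.

\begin{thm}\label{thm:main}
Let $\alpha,\beta,\theta$ be partitions with $\ell(\theta)\le k$.
\begin{enumerate}
\item If $(\alpha,\beta;\theta)$ is exceptional, then $\YY_k(\alpha,\beta;\theta)$ has exactly one element, and it has $|\alpha|-\inv(\alpha;\theta)$ barred entries.
\item Otherwise $\YY_k(\alpha,\beta;\theta)$ is a disjoint union of cubes of positive dimension, and Algorithm~\ref{alg:iota} acts on each of these cubes $(T_S)_{S\subseteq F}$ by adding $\max F$ to $S$ or removing it from $S$.
\end{enumerate}
\end{thm}

So the single Boolean lattice found in \cite{BS} for $k=1$ is replaced in general by several Boolean lattices, which may have different dimensions and start at different levels. Setting $t=-1$ in Proposition~\ref{prop:gf} gives a combinatorial proof of the next identity.

\begin{cor}\label{cor:cov}
For every partition $\theta$ with at most $k$ parts,
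\[
\prod_{i,j}(1-x_iy_j)\sum_{\ell(\kappa)\le k}s_{\kappa/\theta}(x)s_\kappa(y)
=\sum_{(\alpha,\beta;\theta)\text{ exceptional}}(-1)^{|\alpha|-\inv(\alpha;\theta)}s_\alpha(x)s_\beta(y).
\]
\end{cor}

The left side is the $K$-polynomial of a module of covariants of $GL_k$. Like \eqref{eq:Lascoux}, this identity is known by algebraic methods; see \cite{EH,SSW} for resolutions of such modules. What is new here is the involution, the decomposition into cubes, and the following positive rule.

Let $V$ and $W$ be finite-dimensional complex vector spaces, and let $R_k$ be the quotient of $\Sym(V\otimes W)$ by the ideal of minors of order $k+1$. Let $Z_d$ be the kernel of the Koszul differential $\bigwedge^d(V\otimes W)\otimes R_k\to\bigwedge^{d-1}(V\otimes W)\otimes R_k$.

\begin{cor}\label{cor:cycles}
If $\ell(\alpha)\le\dim V$ and $\ell(\beta)\le\dim W$, then the multiplicity of $S_\alpha V\otimes S_\beta W$ in $Z_d$ is the number of $T\in\YY_k(\alpha,\beta)$ with $\bars(T)=d$ and $\bars(\iota(T))\ge d$.
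\end{cor}

When $k$ is large, these multiplicities are the Kronecker coefficients with one hook shape. Corollary~\ref{cor:cycles} then becomes the rule of Blasiak \cite{Blasiak} in the form given by Liu \cite{Liu}, and these two papers are the closest to ours in method. From them we take the tableaux and the words $u(T)$ and $v(T)$, the use of Haiman's conversion \cite{Haiman}, and the idea of changing the bar in the southwest corner of a natural tableau. That move is not available when the corner has value greater than $k$. We deal with this by changing bars higher up in the first column, and by removing the first column when no such change is possible.

Let us see how Theorem~\ref{thm:1} follows from Theorem~\ref{thm:main}. If $\gamma=(a\,|\,b)$, then the set $\{\gamma_i-i:i\ge1\}$ consists of $a_1,\dots,a_r$ and of all negative integers other than $-1-b_1,\dots,-1-b_r$; see \cite[I.(1.7)]{Macdonald}. Take $\theta=\emptyset$ and write $\alpha'=(c\,|\,b)$, with $r$ terms on each side. The left side of \eqref{eq:exc} consists of the numbers $c_j-k$ and of all negative integers other than the numbers $-1-(b_j+k)$. It has no repetition exactly when $c=a+k$ for a nonnegative sequence $a$, and then \eqref{eq:exc} says that $\beta=(a\,|\,b+k)$. In this case $\inv(\alpha;\emptyset)=rk$ and $|\alpha|-rk=|a|+|b|+r$.

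The paper has the following plan. Section~\ref{sec:LR} proves Proposition~\ref{prop:gf}. Section~\ref{sec:conv} describes the jeu de taquin that passes between natural and separated tableaux. Section~\ref{sec:proof} defines the involution and proves Theorem~\ref{thm:main}. Section~\ref{sec:Koszul} treats Koszul cycles and Kronecker coefficients, and Section~\ref{sec:final} lists some open problems.

\section{The Littlewood--Richardson rule}\label{sec:LR}

This section relates our tableaux to symmetric functions and records some facts about lattice words.

The \emph{reverse row word} of a semistandard tableau reads its rows from top to bottom, each from right to left. We use the Littlewood--Richardson rule in the following form \cite{Zelevinsky}: the coefficient of $s_\kappa$ in $s_\theta s_{\sigma/\tau}$ is the number of semistandard tableaux of shape $\sigma/\tau$ and content $\kappa-\theta$ whose reverse row word is $\theta$-lattice.

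\begin{proof}[Proof of Proposition~\ref{prop:gf}]
We have $s_{\kappa/\theta}=\sum_\lambda c^\kappa_{\theta\lambda}s_\lambda$. The dual Cauchy identity gives
\[
s_\lambda(x)\prod_{i,j}(1+tx_iy_j)=\sum_\nu t^{|\nu|}s_\lambda(x)s_\nu(x)s_{\nu'}(y)
=\sum_\alpha t^{|\alpha/\lambda|}s_\alpha(x)s_{\alpha'/\lambda'}(y).
\]
Hence the coefficient of $s_\alpha(x)s_\beta(y)$ on the left side of the proposition is
\begin{equation}\label{eq:coef}
\sum_\lambda\sum_{\ell(\kappa)\le k}t^{|\alpha/\lambda|}\,c^\kappa_{\theta\lambda}\,\langle s_\kappa s_{\alpha'/\lambda'},s_\beta\rangle .
\end{equation}
A separated tableau $T$ of shape $\alpha$ is the same as a semistandard tableau $U$ of some shape $\lambda$ with entries at most $k$, together with a semistandard tableau $\ov U$ of shape $\alpha'/\lambda'$. Here $U$ is the unbarred part and $\ov U$ is the transpose of the barred part. Their reverse row words are $u(T)$ and $v(T)$. The word $u(T)v(T)$ is $\theta$-lattice if and only if $u(T)$ is $\theta$-lattice and $v(T)$ is $\kappa$-lattice, where $\kappa=\theta+\cont(u(T))$. Since $\ell(\theta)\le k$, the bound on the entries of $U$ is equivalent to $\ell(\kappa)\le k$. Two applications of the Littlewood--Richardson rule show that \eqref{eq:coef} is the sum of $t^{\bars(T)}$ over $\YY_k(\alpha,\beta;\theta)$.
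\end{proof}

\begin{remark}\label{rem:pairs}
If $\theta=\emptyset$, then row $i$ of $U$ is filled with $i$, so $\kappa(T)=\lambda$ and $T$ is determined by $\lambda$ and $\ov U$. Rectification sends $\ov U$ bijectively to a pair consisting of a semistandard tableau $P$ of some shape $\nu'$ and a Littlewood--Richardson tableau of shape $\alpha'/\lambda'$ and content $\nu'$. The word of $\ov U$ is $\lambda$-lattice if and only if the word of $P$ is. In that case $P$ is the companion of a Littlewood--Richardson tableau of shape $\beta/\lambda$ and content $\nu'$. See \cite{vL} for these bijections. They identify $\YY_k(\alpha,\beta)$ with a set of pairs counted by the terms of \eqref{eq:LRsum}, with $|\nu|=\bars(T)$, and so they carry $\iota$ to an involution on such pairs. We will not use this description.
\end{remark}

For a word $w$ and $i\ge1$, let $\varepsilon_i(w)$ be the maximum, over all prefixes of $w$ including the empty one, of the number of $(i+1)$'s minus the number of $i$'s. Then $w$ is $\theta$-lattice if and only if
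\begin{equation}\label{eq:cond}
\varepsilon_i(w)\le\theta_i-\theta_{i+1}
\end{equation}
for all $i$. We refer to \eqref{eq:cond} as \emph{condition $i$}. It depends only on the subword of $i$'s and $(i+1)$'s. We will often use this observation:
\begin{equation}\label{eq:auto}
\text{if $i$ does not occur in $w$ and $\theta+\cont(w)$ is a partition, then condition $i$ holds.}
\end{equation}

Let $T$ be a tableau for any shuffle order. For $\rho\ge0$ put
\[
D_i^T(\rho)=\#\{\text{unbarred $i+1$ in rows $\le\rho$}\}-\#\{\text{unbarred $i$ in rows $\le\rho-1$}\}.
\]
Within a row, $u(T)$ reads the $(i+1)$'s before the $i$'s. Therefore
\begin{equation}\label{eq:D}
\varepsilon_i(u(T))=\max_{\rho\ge0}D_i^T(\rho).
\end{equation}

\section{Conversion between the two orders}\label{sec:conv}

This section recalls conversion \cite{Haiman} and shows that it preserves the lattice condition. The latter fact is essentially due to Liu \cite{Liu}. We need it for $\theta$-lattice words and for our truncated alphabet, so we give a full proof.

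Let $\prec$ and $\prec'$ be shuffle orders that differ only in one adjacent pair, with $\ov b\prec a$ and $a\prec'\ov b$. In a $\prec$-tableau, the cells containing $a$ or $\ov b$ form a skew shape. A cell of this shape must contain $\ov b$ if another cell of the shape lies directly below it, and must contain $a$ if another cell of the shape lies directly to its left. So the connected components are ribbons. The filling of each ribbon is forced except at its southwest end, where either letter may stand.

Similarly, in a $\prec'$-tableau a cell of the shape must contain $\ov b$ if another lies directly above it, and must contain $a$ if another lies directly to its right. Only the northeast end of each ribbon is unconstrained.

\begin{algorithm}[Switch]\label{alg:switch}\leavevmode
\begin{description}
\item[Input] A $\prec$-tableau $T$.
\item[Output] A $\prec'$-tableau $T'$ of the same shape.
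\item[Step 1] For each ribbon of $a$'s and $\ov b$'s, record the letter $z$ at its southwest end.
\item[Step 2] Refill the ribbon as forced by $\prec'$, and put $z$ at its northeast end.
\end{description}
\end{algorithm}

For example, a switch acts on a ribbon as follows:
\[
\tab{&&\ov b&a\\ \ov b&a&a&\\ z&&&}\qquad\longrightarrow\qquad
\tab{&&a&z\\ a&a&\ov b&\\ \ov b&&&}
\]

The switch is a bijection. In both $T$ and $T'$, each pair of horizontally adjacent cells of a ribbon accounts for one forced $a$ in that row, and each pair of vertically adjacent cells accounts for one forced $\ov b$ in that column. So the switch preserves the number of occurrences of every letter. It also has a simple effect on the unbarred entries of each row. If $z=a$, one $a$ moves from the bottom row of the ribbon to its top row. If $z=\ov b$, nothing changes.

\begin{lem}\label{lem:switch}
Let $T'$ be obtained from $T$ by a switch from $\prec$ to $\prec'$.
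\begin{enumerate}
\item If in both orders at most one barred letter lies between any two consecutive unbarred letters, then $\varepsilon_i(u(T))=\varepsilon_i(u(T'))$ for all $i$.
\item If in both orders at most one unbarred letter lies between any two consecutive barred letters, then $\varepsilon_i(v(T))=\varepsilon_i(v(T'))$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Transposing the tableaux exchanges the roles of barred and unbarred letters, and of $u$ and $v$. So it is enough to prove (1). Only $i=a$ and $i=a-1$ need attention, and only when $i$ and $i+1$ are both unbarred letters of the alphabet. We use \eqref{eq:D}. Call a ribbon \emph{moving} if its letter $z$ is $a$. Different ribbons occupy disjoint sets of rows.

Suppose that $i=a$. By hypothesis $\ov b$, $a$, $a+1$ are consecutive in $\prec$. We have $D_a^{T'}(\rho)=D_a^T(\rho)-1$ if $r<\rho\le s$ for some moving ribbon with top row $r$ and bottom row $s$. For all other $\rho$ the two numbers agree.

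Fix such a ribbon and $r<\rho\le s$. The leftmost ribbon cell of row $\rho-1$ contains $\ov b$ in $T$, and it lies directly above the rightmost ribbon cell of row $\rho$. Every $a+1$ in row $\rho$ is strictly to the right of this column. The entry above it is therefore strictly between $\ov b$ and $a+1$, so it is $a$. Thus row $\rho$ of $T$ has no more $(a+1)$'s than row $\rho-1$ has $a$'s, that is, $D_a^T(\rho)\le D_a^T(\rho-1)$. It follows that $D_a^T(\rho)\le D_a^T(r)=D_a^{T'}(r)$, and the two maxima are equal.

Suppose next that $i=a-1$. Now $a-1$, $a$, $\ov b$ are consecutive in $\prec'$. We have $D_{a-1}^{T'}(\rho)=D_{a-1}^T(\rho)+1$ if $r\le\rho<s$ for some moving ribbon with top row $r$ and bottom row $s$. For all other $\rho$ the two numbers agree.

Fix such a ribbon and $r\le\rho<s$. The rightmost ribbon cell of row $\rho+1$ contains $\ov b$ in $T'$, and every $a-1$ in row $\rho$ is strictly to the left of its column. The entry of $T'$ below such an $a-1$ is strictly between $a-1$ and $\ov b$, so it is $a$. Hence $D_{a-1}^{T'}(\rho)\le D_{a-1}^{T'}(\rho+1)$. It follows that $D_{a-1}^{T'}(\rho)\le D_{a-1}^{T'}(s)=D_{a-1}^T(s)$, and again the maxima are equal.
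\end{proof}

To pass from the natural order to the separated order, we switch $a$ and $\ov b$ once for each pair $(a,b)$ with $1\le b\le a\le k$. The switch $(a,b)$ can be made as soon as $(a-1,b)$ and $(a,b+1)$ have been made, whenever these pairs are in the range. So the possible schedules are the linear extensions of a poset on the pairs.

Two incomparable pairs have no letter in common. Their switches act on disjoint sets of cells and therefore commute. Any two linear extensions are connected by exchanging adjacent incomparable elements, so all schedules give the same bijection from natural tableaux to separated tableaux. We denote it by $\Gamma$.

Define the set $\NN_k(\alpha,\beta;\theta)$, and $\kappa(T)$ for its elements, as in Definition~\ref{def:Y} but with natural tableaux in place of separated ones.

\begin{prop}\label{prop:conv}
The map $\Gamma$ restricts to a bijection $\NN_k(\alpha,\beta;\theta)\to\YY_k(\alpha,\beta;\theta)$ that preserves $\kappa$.
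\end{prop}

\begin{proof}
The map $\Gamma$ preserves the contents of $u$ and $v$. By \eqref{eq:cond} it remains to see that it preserves $\varepsilon_i(u)$ and $\varepsilon_i(v)$ for all $i$.

First use the schedule that, for $b=k,k-1,\dots,1$, moves $\ov b$ past $b,b+1,\dots,k$. Every order that arises satisfies the hypothesis of Lemma~\ref{lem:switch}(1), so $\varepsilon_i(u)$ is preserved. Then use the schedule that, for $a=1,2,\dots,k$, moves $a$ past $\ov a,\ov{a-1},\dots,\ov1$. Every order that arises satisfies the hypothesis of Lemma~\ref{lem:switch}(2), so $\varepsilon_i(v)$ is preserved.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

This section constructs the involution. We change bars in the first column of a natural tableau, and we remove the first column of a separated tableau. The triple $(\alpha,\beta;\theta)$ alone will decide which of the two operations is needed.

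Let $T$ be in $\YY_k(\alpha,\beta;\theta)$ or $\NN_k(\alpha,\beta;\theta)$. We write $\kappa=\kappa(T)$, and we let $f_i$ be the number of entries $\ov i$ in the first column of $T$. The word $v(T)$ begins with the barred entries of the first column in weakly decreasing order, and it is $\kappa$-lattice. Hence
\begin{equation}\label{eq:f}
\kappa_{i+1}+f_{i+1}\le\kappa_i\qquad\text{for all }i\ge1.
\end{equation}

We call $(\alpha,\beta;\theta)$ \emph{terminal} if $\beta_i=\theta_i$ for all $i\le k$. If it is not terminal, we put
\begin{equation}\label{eq:ph}
p=\min\{i:\beta_i\ne\theta_i\},\qquad h=\beta_p+k-p+1.
\end{equation}
Then $p\le k$, and no value smaller than $p$ occurs in the tableaux. If $\beta_p<\theta_p$, there are no tableaux at all. A non-terminal triple is \emph{reducible} if $\beta_p>\theta_p$ and $\alpha'_1=h$.

\begin{defn}\label{def:free}
Let $T\in\NN_k(\alpha,\beta;\theta)$, and let $i\le k$ be a value that occurs in the first column of $T$. Let $c_i$ be the lowest cell of the first column with value $i$. Let $\kappa_i^-$ be $\theta_i$ plus the number of unbarred $i$'s outside $c_i$. We say that $i$ is \emph{free} if
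\[
\kappa_i^-\ge\kappa_{i+1}+f_{i+1}.
\]
The set of free values is denoted by $F(T)$. To \emph{toggle} $i$ is to replace the entry in $c_i$ by the other letter of value $i$.
\end{defn}

\begin{lem}\label{lem:toggle}
Let $T$ and $i$ be as in Definition~\ref{def:free}.
\begin{enumerate}
\item If $i$ is free, then toggling $i$ gives an element of $\NN_k(\alpha,\beta;\theta)$ with the same set of free values.
\item If $i$ is not free, then the entry in $c_i$ is unbarred, $\kappa_i=\kappa_{i+1}+f_{i+1}$, and the value $i+1$ occurs in the first column.
\end{enumerate}
\end{lem}

\begin{proof}
Whenever they exist, the entry above $c_i$ is at most $\ov i$, the entry to its right is at least $i$, and the entry below it has value greater than $i$. So both letters of value $i$ may stand in $c_i$. Let $T_0$ and $T_1$ be the natural tableaux with $i$ and $\ov i$ in this cell. One of them is $T$. We compare the words $u(T_0)v(T_0)$ and $u(T_1)v(T_1)$, which differ only in the position of the letter read from $c_i$.

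The cells with values at most $i$ form a Young diagram, and $c_i$ is the first cell of its last row. Among these cells, $c_i$ comes last in the row reading and first in the column reading. So the two words have the same subword of letters at most $i$. Thus only condition $i$ can hold for one word and fail for the other.

The subwords of $i$'s and $(i+1)$'s have the form
\[
A\;i\;(i+1)^s\;B\quad\text{for }T_0,\qquad A\;(i+1)^s\;i\;B\quad\text{for }T_1.
\]
The $s$ middle letters come from the unbarred $(i+1)$'s in the rows below $c_i$ and from the entries $\ov{i+1}$ in the first column. The word $A\,(i+1)^s$ contains $\kappa_i^--\theta_i$ letters $i$ and $\kappa_{i+1}+f_{i+1}-\theta_{i+1}$ letters $i+1$. Therefore condition $i$ holds for $T_1$ if and only if it holds for $T_0$ and $\kappa_i^-\ge\kappa_{i+1}+f_{i+1}$. If $i$ is free, both $T_0$ and $T_1$ thus lie in $\NN_k(\alpha,\beta;\theta)$.

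Toggling $i$ does not change the values in the first column, nor any of the numbers $\kappa_j^-$. It does not change any of the sums $\kappa_j+f_j$ either, because it only transfers one unit between $\kappa_i$ and $f_i$. So the set of free values is unchanged. This proves (1).

Now suppose that $i$ is not free. Then $T=T_0$, so $\kappa_i=\kappa_i^-+1\le\kappa_{i+1}+f_{i+1}$, and equality holds by \eqref{eq:f}. The prefix $A$ satisfies condition $i$, which gives $\kappa_i^-\ge\kappa_{i+1}+f_{i+1}-s$. Hence $s\ge1$, and the value $i+1$ occurs in some row below $c_i$. The first entry of that row has value greater than $i$ and at most $i+1$. This proves (2).
\end{proof}

By Lemma~\ref{lem:toggle}(1), the free values of $T$ can be toggled independently of each other. The resulting tableaux are indexed by the set $S\subseteq F(T)$ of those $i$ for which $c_i$ is unbarred. They form a cube of dimension $|F(T)|$, and these cubes partition $\NN_k(\alpha,\beta;\theta)$.

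\begin{lem}\label{lem:exists}
Suppose that $(\alpha,\beta;\theta)$ is not terminal, $\beta_p>\theta_p$, and $\alpha'_1<h$. Then every $T\in\NN_k(\alpha,\beta;\theta)$ has a free value.
\end{lem}

\begin{proof}
Assume that $T$ has none. The smallest value in $T$ is $p$, so $p$ occurs in the top left cell. By Lemma~\ref{lem:toggle}(2) and induction, the first column contains the unbarred letters $p,p+1,\dots,k$, and $f_{i+1}=\kappa_i-\kappa_{i+1}$ for $p\le i\le k$. No letter smaller than $\ov p$ occurs, and $\ov p$ is not repeated in a row. So every $\ov p$ lies in the first column, and $f_p=\beta_p-\kappa_p$. Since $\kappa_{k+1}=0$, we get
\[
\alpha'_1\ge(k-p+1)+(\beta_p-\kappa_p)+\sum_{i=p}^k(\kappa_i-\kappa_{i+1})=h,
\]
which is a contradiction.
\end{proof}

We turn to the case $\alpha'_1\ge h$, where we work with separated tableaux.

\begin{lem}\label{lem:column}
Let $T\in\YY_k(\alpha,\beta;\theta)$, and let $1\le q\le k$ be such that no value smaller than $q$ occurs in $T$.
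\begin{enumerate}
\item For $q\le j\le k+1$, at most $(k-q+1)+\beta_q-\kappa_j$ entries of the first column are less than or equal to $\ov j$. No entry of the first column exceeds $\ov{k+1}$.
\item We have $\alpha'_1\le\beta_q+k-q+1$. If equality holds, then $\ov q$ does not occur outside the first column, and this column reads, from top to bottom,
\begin{equation}\label{eq:column}
q,\ q+1,\ \dots,\ k,\quad \ov q^{\,\beta_q-\kappa_q},\quad \ov{q+1}^{\,\kappa_q-\kappa_{q+1}},\ \dots,\ \ov{k+1}^{\,\kappa_k},
\end{equation}
where exponents denote multiplicities.
\end{enumerate}
\end{lem}

\begin{proof}
The first column has at most $k-q+1$ unbarred entries. The whole tableau has $\beta_q-\kappa_q$ entries $\ov q$, so $f_q\le\beta_q-\kappa_q$. By \eqref{eq:f} we have $f_{i+1}\le\kappa_i-\kappa_{i+1}$, and this is $0$ for $i>k$. Adding these bounds gives (1) and the inequality in (2). Equality in (2) forces equality in each of the bounds.
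\end{proof}

For a reducible triple $(\alpha,\beta;\theta)$, let $\alpha^\circ$ be $\alpha$ without its first column, let $\beta^\circ$ be $\beta$ without its $p$th part, and let
\[
\theta^\circ=\theta+e_p+e_{p+1}+\dots+e_k.
\]
This is a partition, since $\theta_{p-1}=\beta_{p-1}\ge\beta_p>\theta_p$ if $p>1$. For $T\in\YY_k(\alpha,\beta;\theta)$, let $T^\circ$ be obtained by deleting the first column and replacing each remaining $\ov i$ by $\ov{i-1}$. All these $i$ exceed $p$, by Lemma~\ref{lem:column}(2) with $q=p$.

\begin{lem}\label{lem:reduce}
If $(\alpha,\beta;\theta)$ is reducible, then $T\mapsto T^\circ$ is a bijection
\[
\YY_k(\alpha,\beta;\theta)\to\YY_k(\alpha^\circ,\beta^\circ;\theta^\circ),
\]
and $\kappa(T^\circ)=\kappa(T)$.
\end{lem}

\begin{proof}
Let $T\in\YY_k(\alpha,\beta;\theta)$. Its first column is \eqref{eq:column} with $q=p$. So $T^\circ$ is a separated tableau with all values at least $p$, and $\theta^\circ+\cont(u(T^\circ))=\kappa(T)$. In particular $T^\circ$ determines $T$.

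Conversely, let $T^\circ$ be any element of $\YY_k(\alpha^\circ,\beta^\circ;\theta^\circ)$ and put $\kappa=\kappa(T^\circ)$. All its values are at least $p$, because $\beta^\circ_i=\theta^\circ_i$ for $i<p$. Also $\kappa_p\le\beta^\circ_p=\beta_{p+1}\le\beta_p$, so the column \eqref{eq:column} with $q=p$ is defined. It has length $h=\alpha'_1$. Form $T$ by raising the value of every barred entry of $T^\circ$ by one and attaching this column on the left.

We check that $T$ is a separated tableau. Only the comparisons between its first two columns are in question. An unbarred entry in row $\rho$ of the first column of $T^\circ$ is at least $p+\rho-1$, and $p+\rho-1$ is its new left neighbor. Now take an entry $\ov j$ in the first column of $T^\circ$. By Lemma~\ref{lem:column}(1) applied to $T^\circ$, we have $j\le k+1$, and the row index of this entry is at most
\[
(k-p+1)+\beta_{p+1}-\kappa_j\le(k-p+1)+\beta_p-\kappa_j.
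\]
The right side is the number of entries of \eqref{eq:column} that are at most $\ov j$. So the new left neighbor is at most $\ov j$, while the entry itself has become $\ov{j+1}$. Hence $T$ is a separated tableau of shape $\alpha$.

It remains to compare the lattice conditions for a pair $T,T^\circ$ related in either of these two ways. The word $v(T)$ is $v_1v_2$, where $v_1$ comes from the first column and $v_2$ is $v(T^\circ)$ with every letter raised by one. We have
\[
\kappa^+:=\kappa+\cont(v_1)=(\theta_1,\dots,\theta_{p-1},\beta_p,\kappa_p,\kappa_{p+1},\dots,\kappa_k).
\]
So $\theta+\cont(u(T)v(T))=\beta$ if and only if $\theta^\circ+\cont(u(T^\circ)v(T^\circ))=\beta^\circ$. One of these equalities is assumed, so both hold. By \eqref{eq:auto}, the conditions $i<p$ then hold for both tableaux. We examine the conditions $i\ge p$ on each part of the word.
\begin{itemize}
\item For $p\le i<k$, the first column of $T$ has an unbarred $i+1$ directly below an unbarred $i$. Hence $D_i^T=D_i^{T^\circ}$. Also $\theta_i-\theta_{i+1}=\theta^\circ_i-\theta^\circ_{i+1}$. By \eqref{eq:D}, condition $i$ for $u(T)$ and $\theta$ is equivalent to condition $i$ for $u(T^\circ)$ and $\theta^\circ$. For $i\ge k$ both hold trivially.
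\item The word $v_1$ satisfies all conditions $i\ge p$ with respect to $\kappa$, by the form of \eqref{eq:column}.
\item The word $v_2$ satisfies condition $p$ with respect to $\kappa^+$, by \eqref{eq:auto}. For $i\ge p$, condition $i+1$ for $v_2$ and $\kappa^+$ is the same as condition $i$ for $v(T^\circ)$ and $\kappa$.
\end{itemize}
Therefore $T\in\YY_k(\alpha,\beta;\theta)$ if and only if $T^\circ\in\YY_k(\alpha^\circ,\beta^\circ;\theta^\circ)$.
\end{proof}

The exceptional triples behave in the same way under reduction.

\begin{lem}\label{lem:exc}
Suppose that $(\alpha,\beta;\theta)$ is not terminal.
\begin{enumerate}
\item If it is exceptional, then it is reducible.
\item If it is reducible, then it is exceptional if and only if $(\alpha^\circ,\beta^\circ;\theta^\circ)$ is. In that case $\inv(\alpha;\theta)=\inv(\alpha^\circ;\theta^\circ)+k-p+1$.
\end{enumerate}
\end{lem}

\begin{proof}
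Cancel the common elements $\theta_i-i=\beta_i-i$, for $i<p$, from both sides of \eqref{eq:exc}. The largest remaining element on the right is $\beta_p-p$. The largest on the left is the maximum of $\theta_p-p$ and $\alpha'_1-1-k$. Since $\beta_p\ne\theta_p$, equality of the two sides forces $\beta_p>\theta_p$ and $\alpha'_1-1-k=\beta_p-p$. This proves (1).

For a reducible triple, cancel also $\alpha'_1-1-k=\beta_p-p$, and add $1$ to every remaining element. The result is exactly \eqref{eq:exc} for $(\alpha^\circ,\beta^\circ;\theta^\circ)$ after its first $p-1$ common elements have been cancelled. This gives the equivalence in (2).

In the exceptional case, the elements $\theta_i-i$ with $i<p$ are the $p-1$ largest ones for both triples, so they contribute to neither value of $\inv$. The pairs $(i,1)$ with $p\le i\le k$ contribute $k-p+1$ to $\inv(\alpha;\theta)$. A pair $(i,j)$ with $i\ge p$ and $j\ge2$ contributes to $\inv(\alpha;\theta)$ if and only if $(i,j-1)$ contributes to $\inv(\alpha^\circ;\theta^\circ)$.
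\end{proof}

We can now describe the involution.

\begin{algorithm}[The involution $\iota$]\label{alg:iota}\leavevmode
\begin{description}
\item[Input] A tableau $T\in\YY_k(\alpha,\beta;\theta)$.
\item[Output] A tableau $\iota(T)\in\YY_k(\alpha,\beta;\theta)$.
\item[Step 1] While the current triple is reducible, replace it by $(\alpha^\circ,\beta^\circ;\theta^\circ)$ and replace the current tableau $T$ by $T^\circ$.
\item[Step 2] If the current triple is terminal, return the original input and stop.
\item[Step 3] Apply $\Gamma^{-1}$, toggle the largest free value, and apply $\Gamma$.
\item[Step 4] Undo the reductions of Step 1, using the inverse of the bijection in Lemma~\ref{lem:reduce}, and return the result.
\end{description}
\end{algorithm}

One run uses at most $\alpha_1$ reductions and their inverses, $k(k+1)$ switches, and one toggle. The proof below shows in particular that Step 3 can always be carried out.

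\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the number of columns of $\alpha$. There are three cases.

\emph{The triple is terminal.} Every entry of $T\in\YY_k(\alpha,\beta;\theta)$ is barred and has value greater than $k$. The transpose of $T$, with $k$ subtracted from all values, is a semistandard tableau of straight shape whose reverse row word is $\emptyset$-lattice. So column $j$ of $T$ is filled with $\ov{k+j}$, and $\alpha'_j=\beta_{k+j}$ for all $j$. Conversely, if these equalities hold, this filling lies in $\YY_k(\alpha,\beta;\theta)$, by \eqref{eq:auto}. For a terminal triple they are also equivalent to \eqref{eq:exc}, and they give $\inv(\alpha;\theta)=0$. So the set consists of one tableau with $|\alpha|$ barred entries if the triple is exceptional, and it is empty otherwise.

\emph{The triple is neither terminal nor reducible.} It is not exceptional, by Lemma~\ref{lem:exc}(1). If $\beta_p<\theta_p$, the set is empty. The same is true if $\alpha'_1>h$, by Lemma~\ref{lem:column}(2). Otherwise $\beta_p>\theta_p$ and $\alpha'_1<h$. By Lemmas~\ref{lem:toggle} and~\ref{lem:exists}, the set $\NN_k(\alpha,\beta;\theta)$ is then partitioned into cubes of positive dimension. By Proposition~\ref{prop:conv}, their images under $\Gamma$ are cubes that partition $\YY_k(\alpha,\beta;\theta)$. Step 3 acts on each of them as stated.

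\emph{The triple is reducible.} The shape $\alpha^\circ$ has one column fewer than $\alpha$, so the theorem holds for $(\alpha^\circ,\beta^\circ;\theta^\circ)$. The bijection of Lemma~\ref{lem:reduce} preserves $\kappa$, so it carries cubes to cubes. It commutes with $\iota$ by construction. By Lemma~\ref{lem:exc}(2), either both triples are exceptional or neither is. If both are, the unique tableau $T$ has $k-p+1$ more unbarred entries than $T^\circ$. Hence it has $\inv(\alpha^\circ;\theta^\circ)+k-p+1=\inv(\alpha;\theta)$ unbarred entries.
\end{proof}

\begin{example}\label{ex:21}
Let $k=2$, $\theta=\emptyset$, and $\alpha=\beta=(2,1)$. Here $\alpha'_1=2<4=h$. The set $\NN_2(\alpha,\beta;\emptyset)$ consists of a cube with $F=\{1,2\}$ and a cube with $F=\{1\}$:
\[
\left\{\ \tab{1&1\\2&},\quad\tab{1&1\\ \ov2&},\quad\tab{\ov1&1\\2&},\quad\tab{\ov1&1\\ \ov2&}\ \right\},
\qquad
\left\{\ \tab{\ov1&\ov2\\1&},\quad\tab{\ov1&\ov2\\ \ov1&}\ \right\}.
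\]
Applying $\Gamma$, we see that $\iota$ matches the six elements of $\YY_2(\alpha,\beta)$ as follows:
\[
\tab{1&1\\2&}\leftrightarrow\tab{1&1\\ \ov2&},\qquad\quad
\tab{1&\ov1\\2&}\leftrightarrow\tab{1&\ov1\\ \ov2&},\qquad\quad
\tab{1&\ov2\\ \ov1&}\leftrightarrow\tab{\ov1&\ov2\\ \ov1&}.
\]
\end{example}

\begin{example}
Let $k=2$, $\theta=\emptyset$, $\alpha=(2,2,1,1,1)$, and $\beta=(3,2,2)$. This triple is reducible, with $\alpha^\circ=(1,1)$, $\beta^\circ=(2,2)$, and $\theta^\circ=(1,1)$. The reduced triple has two tableaux, and $2$ is their only free value. The involution is
\[
\tab{1&1\\2&2\\ \ov1&\\ \ov3&\\ \ov3&}
\quad\xrightarrow{\text{ Step 1 }}\quad\tab{1\\2}
\quad\xrightarrow{\text{ Step 3 }}\quad\tab{1\\ \ov2}
\quad\xrightarrow{\text{ Step 4 }}\quad
\tab{1&1\\2&\ov3\\ \ov1&\\ \ov2&\\ \ov3&}.
\]
\end{example}

\section{A connection with Koszul cycles and Kronecker coefficients}\label{sec:Koszul}

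This section proves Corollary~\ref{cor:cycles} and compares it with the rule of Blasiak and Liu.

Let $K_d=\bigwedge^d(V\otimes W)\otimes R_k$. As a representation of $GL(V)\times GL(W)$, the ring $R_k$ is the direct sum of the spaces $S_\lambda V\otimes S_\lambda W$ with $\ell(\lambda)\le k$. We also use the following part of Lascoux's theorem \cite{Lascoux}, \cite[Chapter 6]{Weyman}: if $S_\alpha V\otimes S_\beta W$ occurs in the homology of the complex $K_\bullet$, then $(\alpha,\beta)$ is one of the pairs in Theorem~\ref{thm:1}(1).

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
Let $m_d$ and $z_d$ be the multiplicities of $S_\alpha V\otimes S_\beta W$ in $K_d$ and $Z_d$. By Proposition~\ref{prop:gf}, $m_d$ is the number of $T\in\YY_k(\alpha,\beta)$ with $\bars(T)=d$.

In case (1) of Theorem~\ref{thm:1}, only one $m_d$ is nonzero, so $z_d=m_d$ for all $d$. The unique tableau is fixed by $\iota$, and the claim follows.

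In case (2), this isotypic part of the complex is exact, so $m_{d+1}=z_d+z_{d+1}$ for all $d\ge0$. Let $n_d$ be the number of $T$ with $\bars(T)=d$ and $\bars(\iota(T))=d+1$. Theorem~\ref{thm:1}(2) gives $m_{d+1}=n_d+n_{d+1}$. Both $z_d$ and $n_d$ vanish for large $d$, so $z_d=n_d$ by downward induction.
\end{proof}

Now let $\alpha$ and $\beta$ be partitions of $N\ge1$ and take $k\ge N$, so that the rank condition disappears. Let $g_d$ be the Kronecker coefficient of $\alpha$, $\beta$, and the hook $(N-d,1^d)$, with $g_{-1}=g_N=0$. By the Pieri rule, the multiplicity of $S_\alpha V\otimes S_\beta W$ in $\bigwedge^d(V\otimes W)\otimes\Sym^{N-d}(V\otimes W)$ is $g_d+g_{d-1}$. Hence
\[
\sum_{T\in\YY_k(\alpha,\beta)}t^{\bars(T)}=(1+t)\sum_{d=0}^{N-1}g_dt^d .
\]
Since $\alpha'_1<\beta_1+k$, no reduction takes place. By Lemma~\ref{lem:toggle}(2), the largest value in the first column of a natural tableau is free. So Step 3 toggles the southwest corner, and $g_d$ is the number of tableaux in $\NN_k(\alpha,\beta;\emptyset)$ with $d$ barred entries and an unbarred southwest corner. This is the rule of \cite{Blasiak,Liu}. The other free values refine it as follows.

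\begin{cor}\label{cor:kron}
With this notation,
\[
\sum_{d=0}^{N-1}g_dt^d=\sum_Tt^{\bars(T)}(1+t)^{|F(T)|-1},
\]
where the sum is over all $T\in\NN_k(\alpha,\beta;\emptyset)$ in which $c_i$ is unbarred for every $i\in F(T)$.
\end{cor}

\begin{proof}
Each cube contains exactly one such $T$, and contributes $t^{\bars(T)}(1+t)^{|F(T)|}$ to the generating function above. Divide by $1+t$.
\end{proof}

For $\alpha=\beta=(2,1)$, the two cubes of Example~\ref{ex:21} give $(1+t)+t^2$. This agrees with the decomposition $s_{21}*s_{21}=s_3+s_{21}+s_{111}$ of the Kronecker square.

\section{Final remarks}\label{sec:final}

J\'ozefiak, Pragacz, and Weyman \cite{JPW} resolved the ideals of minors of a symmetric matrix and of Pfaffians of a skew-symmetric matrix. Their resolutions give analogues of \eqref{eq:Lascoux} in one set of variables. The coefficients are again alternating sums of Littlewood--Richardson coefficients, but the tableaux used here do not model them directly.

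\begin{problem}
Find involutions for the $K$-polynomials of symmetric and skew-symmetric determinantal varieties.
\end{problem}

The condition $\ell(\lambda)\le k$ says that $\lambda$ does not contain a column of length $k+1$. Raicu and Weyman \cite{RW} computed the syzygies of the ideals obtained by replacing this column with an arbitrary rectangle. For those ideals the multiplicities can exceed one.

\begin{problem}
Extend Theorem~\ref{thm:main} to the ideals generated by a rectangular Schur functor.
\end{problem}

Our argument determines the Euler characteristic of each isotypic part of the Koszul complex. It does not prove that the complex is exact there, and in Corollary~\ref{cor:cycles} we took exactness from Lascoux's theorem.

\begin{problem}
Find bases of the multiplicity spaces of $K_\bullet$, indexed by $\YY_k(\alpha,\beta)$, for which $\iota$ is a Morse matching.
\end{problem}

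\end{document}
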